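\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}
\renewcommand{\b}[1]{\mathbf{#1}}
\renewcommand{\u}[1]{\underline{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\b{x}}
\newcommand{\y}{\b{y}}
\newcommand{\h}{\b{h}}
\newcommand{\uQ}{\u{Q}}
\newcommand{\un}{\u{n}}
\newcommand{\ua}{\u{a}}
\newcommand{\ub}{\u{b}}
\newcommand{\ual}{\u{\alpha}}
\newcommand{\uth}{\u{\theta}}
\newcommand{\umu}{\u{\mu}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\Jw}{\mathcal{J}_w}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\mf}{\mathfrak{m}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\adj}{adj}

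\begin{document}
\title{Almost All Values of a Pair of Quadratic Forms,\\
by Counting Lattice Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Heath-Brown and Pierce that a
nonsingular pair of integral quadratic forms in at least 5 variables takes
almost every locally admissible pair of values. Their two-dimensional
Kloosterman refinement is replaced by one differencing step and an
elementary count of lattice points. The saving in the mean square estimate
improves from $B^{-1/16}$ to $B^{-1/2+\ep}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $Q_1,Q_2$ be quadratic forms in $k$ variables, given by symmetric
integer matrices. One expects the equations $Q_1(\x)=n_1$, $Q_2(\x)=n_2$ to
have about as many integer solutions as the local densities predict, provided
that $k$ is not too small and that the following hypothesis holds.

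\begin{condition}\label{cond}
The vectors $\nabla Q_1(\x)$ and $\nabla Q_2(\x)$ are linearly independent
at every non-zero $\x\in\overline{\Q}^k$ with $Q_1(\x)=Q_2(\x)=0$.
\end{condition}

The study of an individual system of this kind goes back to Birch
\cite{Bir}. Asymptotic formulae were obtained for $k\ge11$ by Munshi
\cite{Mun}, for $k\ge10$ by Li, Rydin Myerson and Vishe \cite{LRV}, and
recently for $k\ge9$ by Kim and Yeon \cite{KY}, who treat $R$ forms in at
least $4R+1$ variables using homogeneous dynamics. Fewer variables suffice
if one averages over $(n_1,n_2)$. Birch's method then needs $k\ge8$ (see
\cite[\S1]{PSW}), while Heath-Brown and Pierce \cite{HBP} reached $k\ge5$,
and showed that the ``almost all'' statement can fail for $k=4$. Their method
has since been adapted to three quadratic forms \cite{PSW} and to a cubic and
a quadratic form \cite{ABG}. Our purpose is to reach $k\ge5$ by a much more
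direct route.

Write $\uQ=(Q_1,Q_2)$, fix a smooth compactly supported weight
$w:\R^k\to[0,\infty)$, and put
\[R_B(\un)=\sum_{\substack{\x\in\Z^k\\ \uQ(\x)=\un}}w(\x/B),\qquad
F(\ua)=\det(a_1Q_1+a_2Q_2),\qquad \un^\perp=(n_2,-n_1).\]
The singular series is $\Sf(\un)=\sum_{q\ge1}A(\un;q)$, where
\[A(\un;q)=q^{-k}\sum_{\substack{\ua\bmod q\\(a_1,a_2,q)=1}}
S_q(\ua)e_q(-\ua\cdot\un),\qquad
S_q(\ua)=\sum_{\x\bmod q}e_q(\ua\cdot\uQ(\x)),\]
and the singular integral is
\[\Jw(\umu)=\int_{\R^2}I(\uth)e(-\uth\cdot\umu)\,d\uth,\qquad
I(\uth)=\int_{\R^k}w(\x)e(\uth\cdot\uQ(\x))\,d\x.\]
Throughout the paper we assume that $k\ge5$ and that Condition \ref{cond}
holds. Here is the main result.

\begin{thm}\label{T1}
For $B\ge1$ and any $\ep>0$ we have
\[\sum_{\substack{|n_1|,|n_2|\le B^2\\F(\un^\perp)\ne0}}
\bigl|R_B(\un)-\Jw(B^{-2}\un)\Sf(\un)B^{k-4}\bigr|^2
\ll_{Q_1,Q_2,w,\ep}B^{2k-4-1/2+\ep}.\]
The series and integrals occurring here converge absolutely.
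\end{thm}

This is \cite[Theorem 1.1]{HBP}, with $1/2-\ep$ in place of $1/16$. Its
proof occupies Sections \ref{geom} to \ref{main}. The last two sections
recover Theorems 1.2--1.4 of \cite{HBP}, so that the applications are also
independent of that paper. The first of these concerns the size of the main
term.

\begin{thm}\label{T2}
There are constants $p_0$ and $C$, depending only on $\uQ$, for which the
following statements hold. If $F(\un^\perp)\ne0$ then
$\Sf(\un)\ll|\un|^\ep$, and if in addition $\un\in\uQ(\Z_p^k)$ for all $p$
then
\[\Sf(\un)\gg|\un|^{-\ep}\prod_{p\le p_0}|F(\un^\perp)|_p^{k-2}.\]
We always have $\Jw(\umu)\ll1$. If $w(\x)>0$ for $|\x|\le C$, then
\[\Jw(\umu)\gg|F(\umu^\perp)|^{k-2}\]
for all $\umu\in\uQ(\R^k)$ with $|\mu_1|,|\mu_2|\le1$.
\end{thm}

Call $\un\in\Z^2$ \emph{admissible} if it lies in $\uQ(\R^k)$ and in every
$\uQ(\Z_p^k)$.

\begin{thm}\label{T3}
The number of admissible $\un$ with $|n_1|,|n_2|\le N$ that do not lie in
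$\uQ(\Z^k)$ is $O(N^{2-\varpi})$, where $\varpi=1/(16k^2)$.
\end{thm}

The exponent in \cite{HBP} is $\varpi=1/(8k^3)$. Any power saving is enough
to detect primes.

\begin{thm}\label{T4}
Suppose that $Q_1$ and $Q_2$ are both positive at some $\x_0\in\R^k$, and
that for each prime $p$ they are both coprime to $p$ at some $\x_p\in\Z^k$.
Then $\uQ(\Z^k)$ contains infinitely many pairs of primes.
\end{thm}

\subsection{Method of proof}

As in \cite{HBP}, we use the mean square argument of Hardy and Littlewood
\cite{HL}. The essential task is then to bound the integral of $|S(\ual)|^2$
over the minor arcs, where
\[S(\ual)=\sum_{\x\in\Z^k}w(\x/B)e(\ual\cdot\uQ(\x)).\]
Heath-Brown and Pierce cover these arcs by Dirichlet boxes. They then
estimate complete exponential sums in $2k+2$ variables, on average over the
modulus and over a stratified set of frequencies. None of this is needed
here.

Weyl differencing bounds $|S(\ual)|^2$ in terms of the number of $\h\ll B$
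for which $2(\ual\cdot\uQ)\h$ is nearly integral. We fix $\h$, and ask which
$\ual$ it can contribute to. The answer is governed by the lattice
\begin{equation}\label{Lam}
\Lambda(\h)=\{\b u\in\Z^k:\ \b u^TQ_1\h=\b u^TQ_2\h=0\}.
\end{equation}
Typically this has rank $k-2$ and determinant about $B^2$. It should
therefore be spanned by vectors of length about $B^{2/(k-2)}$, which is less
than $B$ exactly when $k\ge5$. We shall see that such an $\h$ contributes
nothing at all on the minor arcs. For the remaining non-degenerate $\h$,
either the determinant is small, or $\Lambda(\h)$ contains a vector $\b u$ of
length at most about $B^{1/2}$. In the second case we use the symmetry
\begin{equation}\label{sym}
\b u\in\Lambda(\h)\iff\h\in\Lambda(\b u)
\end{equation}
to pass to $\Lambda(\b u)$, whose determinant is small. Thus a single count
of lattices of small determinant disposes of both cases.

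Several ingredients are familiar. The differencing step is that of Davenport
and Birch \cite{Bir}, and Lemma \ref{transfer} is a transference argument of
a classical kind. Fixing one variable of a bihomogeneous equation and
counting lattice points in the other is a standard device; see Thunder
\cite{Thu} and Le Boudec \cite{LB}. Upper bounds for pairs of bilinear
equations in at least $2\times6$ variables were given by Keil \cite{Keil}.
Our treatment of the local densities and of the applications follows the
outline of \cite{HBP}, with shorter proofs. Beyond textbook material, the
proof of Theorem \ref{T1} quotes only two facts about lattices, stated in
Section \ref{lat}, and Weil's bound for a quadratic character sum in one
variable.

\subsection{Notation}

Pairs are underlined and $k$-vectors are in bold. A form is identified with
its matrix, and $\ua\cdot\uQ=a_1Q_1+a_2Q_2$. We put $e(t)=e^{2\pi it}$,
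$e_q(t)=e(t/q)$ and $\T=\R/\Z$. For real vectors, $|\x|$ is the Euclidean
length, $\|\x\|$ is the distance to $\Z^k$, and $|\x\wedge\y|$ is the area of
the parallelogram spanned by $\x$ and $\y$. Haar measure gives $\Z_p$ mass 1.
Implied constants may depend on $\uQ$, $w$, $\ep$ and a small parameter
$\eta$, except that a term $O(\eta)$ in an exponent has a constant depending
only on $k$.

\section{Geometric conditions}\label{geom}

Condition \ref{cond} enters mainly through the following classical fact, for
which see also Reid \cite[Proposition 2.1]{Reid}.

\begin{lemma}\label{pencil}
The form $F$ is non-zero and has $k$ distinct linear factors over
$\overline{\Q}$. If $\ub\ne\u0$ and $F(\ub)=0$, then $\ub\cdot\uQ$ has rank
$k-1$.
\end{lemma}

To see this, take such a $\ub$, extend it to a basis $\ub,\ub'$, and put
$G=\ub\cdot\uQ$ and $G'=\ub'\cdot\uQ$. If $\x\ne\b0$ and $G\x=\b0$, then
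Condition \ref{cond} forces $G'(\x)\ne0$. Since a binary quadratic form over
$\overline{\Q}$ has a non-trivial zero, the kernel of $G$ is a line, spanned
by $\x$ say. Hence $\adj G=c\,\x\x^T$ with $c\ne0$, and
\begin{equation}\label{deriv}
\frac{d}{dt}F(\ub+t\ub')\Big|_{t=0}={\rm tr}\bigl((\adj G)G'\bigr)
\end{equation}
equals $cG'(\x)\ne0$. Every zero of $F$ is therefore simple, which proves the
lemma.

We call a prime $p$ \emph{good} if $p\nmid2\,{\rm Disc}(F)$. The lemma then
holds over $\overline{\F}_p$ too, because (\ref{deriv}) shows that
$\adj G\ne0$ at a simple zero. We call a vector $\h$ \emph{degenerate} if
$Q_1\h$ and $Q_2\h$ are linearly dependent. By the lemma, the degenerate
vectors lie on at most $k$ lines through the origin. By Condition \ref{cond},
$Q_1\h$ and $Q_2\h$ are both zero only when $\h=\b0$.

\begin{lemma}\label{integ}
The function $|F|^{-1/2}$ is integrable on the unit circle. Moreover,
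uniformly in $p$,
\[\int_{\Z_p^2\setminus p\Z_p^2}|F(\ua)|_p^{-1/2}\,d\ua\ll1.\]
\end{lemma}

The first claim holds because the zeros are simple. For the second it
suffices, by homogeneity, to bound the integral of $|f|_p^{-1/2}$ over $\Z_p$
for $f(t)=F(t,1)$ and $f(t)=F(1,t)$. The ideal $(f,f')$ of $\Z[t]$ contains
an integer $c\ne0$. If $|f(t)|_p<|c|_p^2$ then $|f'(t)|_p\ge|c|_p$, and
Hensel's lemma places $t$ within $|f(t)|_p/|c|_p$ of a root of $f$. So the set
where $|f|_p\le p^{-j}$ has measure $O(p^{-j})$, and the integral is
$O(\sum_{j\ge0}p^{-j/2})=O(1)$.

Finally, let $\Delta(\x)$ be the matrix of minors
\[\Delta_{ij}(\x)=(Q_1\x)_i(Q_2\x)_j-(Q_1\x)_j(Q_2\x)_i.\]
If $\uQ(\x)=\un$, over any commutative ring, then
$\Delta(\x)\x=n_2Q_1\x-n_1Q_2\x$. Consequently
\begin{equation}\label{minor}
F(\un^\perp)\,\x=\adj(\un^\perp\cdot\uQ)\,\Delta(\x)\,\x.
\end{equation}

\section{Oscillatory integrals: the singular integral}

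\begin{prop}\label{SI}
The function $I$ is integrable, and for $T\ge1$ we have
\[\int_{|\uth|>T}|I(\uth)|\,d\uth\ll T^{-1/2}.\]
\end{prop}

Differencing, and then integrating by parts in $\x$, we find that
\begin{align*}
|I(\uth)|^2&\le\int_{\R^k}\Bigl|\int_{\R^k}w(\x)w(\x+\h)
e\bigl(2\x^T(\uth\cdot\uQ)\h\bigr)\,d\x\Bigr|\,d\h\\
&\ll\int_{\R^k}\bigl(1+|(\uth\cdot\uQ)\h|\bigr)^{-k-1}d\h\ll|F(\uth)|^{-1}.
\end{align*}
In polar coordinates, Lemma \ref{integ} now bounds the integral in question by
$O(\int_T^\infty r^{1-k/2}dr)=O(T^{-1/2})$. Since $I$ is bounded, the
proposition follows. In particular $\Jw(\umu)\ll1$.

\section{Exponential sums: the singular series}

\begin{prop}\label{SS}
If $F(\un^\perp)\ne0$ then
$\sum_{q\ge1}q^{1/2-\ep}|A(\un;q)|\ll|\un|^\ep$.
\end{prop}

Since $A(\un;q)$ is multiplicative in $q$, we need only understand prime
powers.

\begin{lemma}\label{pp}
Uniformly in $\un$, $p$ and $j\ge1$ we have $A(\un;p^j)\ll p^{-j/2}$. If $p$
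is good and $p\nmid F(\un^\perp)$, then $A(\un;p)\ll p^{-3/2}$, and
$A(\un;p^j)=0$ for $j\ge2$.
\end{lemma}

Granting this, the Euler factors of the sum in Proposition \ref{SS} are
$O_\ep(1)$ when $p\mid2\,{\rm Disc}(F)F(\un^\perp)$, and $1+O(p^{-1-\ep})$
otherwise. The proposition then follows from the divisor bound.

To prove the lemma, let $q=p^j$. For any $\ua\in\Z_p^2$, differencing gives
\[|S_q(\ua)|^2\le q^k\#\{\h\bmod q:\ 2(\ua\cdot\uQ)\h\equiv\b0\}
\le q^k|2^kF(\ua)|_p^{-1},\]
the last step coming from the Smith normal form. Averaging over
$\Z_p^2\setminus p\Z_p^2$ by Lemma \ref{integ}, we obtain
$A(\un;q)\ll q^{2-k/2}\le q^{-1/2}$.

Now let $p$ be good, with $p\nmid F(\un^\perp)$. Orthogonality gives, for
every prime,
\begin{equation}\label{dens}
\sum_{i=0}^jA(\un;p^i)=
p^{2j}\meas\{\x\in\Z_p^k:\ \uQ(\x)\equiv\un\bmod p^j\}.
\end{equation}
In the present case any solution modulo $p$ is non-zero, and so has
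$\Delta(\x)\not\equiv0$ by (\ref{minor}). By Hensel's lemma the right side of
(\ref{dens}) is the same for all $j\ge1$. Hence $A(\un;p^j)=0$ for $j\ge2$.

It remains to show that $p^kA(\un;p)\ll p^{k/2+1}$. Let $\chi$ be the
Legendre symbol and $\tau$ its Gauss sum. If $\ua\cdot\uQ$ has rank $\rho$
over $\F_p$, then diagonalization shows that $|S_p(\ua)|=p^{k-\rho/2}$, and
that $S_p(\ua)=\chi(F(\ua))\tau^k$ when $\rho=k$. It also shows that the line
through $\ua$ contributes
\[S_p(\ua)\sum_{r=1}^{p-1}\chi(r)^\rho e_p(-r\,\ua\cdot\un)\]
to $p^kA(\un;p)$. The line through $\un^\perp$ has $\rho=k$, and gives
$O(p^{k/2+1})$. On all other lines the sum over $r$ equals $-1$ or
$\chi(-\ua\cdot\un)\tau$, according as $\rho$ is even or odd. Thus the
$O(1)$ lines with $\rho=k-1$ give $O(p^{k/2+1})$, and so do all the remaining
lines together if $k$ is even. If $k$ is odd, the remaining lines give
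\[\tau^{k+1}\Bigl(\sum_{t\bmod p}\chi\bigl(-F(t,1)(n_1t+n_2)\bigr)+O(1)\Bigr).\]
Weil's theorem \cite{Weil} states that
$|\sum_t\chi(f(t))|\le(\deg f-1)p^{1/2}$ for non-constant square-free
$f\in\F_p[t]$. Our polynomial is of this kind, since $p$ is good and
$p\nmid F(\un^\perp)$. We therefore obtain $O(p^{k/2+1})$ once more, and the
lemma is proved.

\section{Lattices of small determinant}\label{lat}

We use two standard facts. First, a lattice $L\subseteq\Z^k$ of rank $r$ has
a basis with
\begin{equation}\label{basis}
1\le|\b e_1|\le\dots\le|\b e_r|,\qquad|\b e_1|\cdots|\b e_r|\ll\det L;
\end{equation}
see Cassels \cite[Chapters V and VIII]{Cas}. Second, the integer points of a
rational subspace of $\R^k$ and those of its orthogonal complement form
lattices of equal determinant; see Schmidt \cite{Sch}.

Let $\h\in\Z^k$ be non-degenerate, and let $\Gamma(\h)$ be the lattice of
integer points in the plane spanned by $Q_1\h$ and $Q_2\h$. The lattice
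$\Lambda(\h)$ of (\ref{Lam}) has rank $k-2$ and is orthogonal to this plane,
so we may put
\[d(\h)=\det\Gamma(\h)=\det\Lambda(\h)\ge1.\]
If $g(\h)$ is the index of $\Z Q_1\h+\Z Q_2\h$ in $\Gamma(\h)$, then
\begin{equation}\label{gd}
g(\h)d(\h)=|Q_1\h\wedge Q_2\h|\ll|\h|^2.
\end{equation}
The count needed for the minor arcs is as follows.

\begin{prop}\label{pairs}
Let $U,D\ge1$. The number of pairs $(\h,\b u)$ with $\h\in\Z^k$
non-degenerate and
\[|\h|\le U,\qquad d(\h)\le D,\qquad\b u\in\Lambda(\h),\qquad|\b u|\le D\]
is $O(U^{2+\ep}D^{3k/2-4})$.
\end{prop}

We deduce this from a bound for the number of $\h$ alone.

\begin{lemma}\label{count}
For $U,D\ge1$ there are $O(U^{2+\ep}D^{k/2-1})$ non-degenerate $\h\in\Z^k$
with $|\h|\le U$ and $D/2<d(\h)\le D$.
\end{lemma}

Indeed, if $d(\h)\le D$ then (\ref{basis}) gives $\Lambda(\h)$ a basis of
vectors of length $O(D)$. Comparing volumes, we see that there are
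$O(D^{k-2}/d(\h))$ choices for $\b u$. Summing the lemma over dyadic ranges
gives $\sum_{\h}1/d(\h)\ll U^{2+\ep}D^{k/2-2}$, since $k\ge5$, and the
proposition follows.

In proving the lemma we may assume that $\h$ is primitive, because
$d(t\h)=d(\h)$ and $\sum t^{-2}$ converges. By (\ref{basis}), $\Gamma(\h)$
has a basis $\b m,\b m'$ with $|\b m|\ll D^{1/2}$. Write
$Q_i\h=s_i\b m+c_i\b m'$. Then
\[|c_i|\,d(\h)=|Q_i\h\wedge\b m|\ll UD^{1/2}.\]
Hence the integer vector $\ub=(c_2,-c_1)$ satisfies
\[0<|\ub|\ll UD^{-1/2},\qquad(\ub\cdot\uQ)\h=g\b m,\]
where $g=s_1c_2-s_2c_1\ne0$.

Suppose first that $F(\ub)\ne0$. We have
$F(\ub)\h=g\adj(\ub\cdot\uQ)\b m$, and so $g\mid F(\ub)$, as $\h$ is
primitive. There are $O(U^2/D)$ choices for $\ub$, then $O(U^\ep)$ for $g$,
and $O(D^{k/2})$ for $\b m$. Together these determine $\h$, and we obtain the
required bound.

Suppose instead that $F(\ub)=0$. By Lemma \ref{pencil}, $\ub\cdot\uQ$ is then
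proportional to one of at most $k$ fixed integer matrices $G$ of rank $k-1$.
Thus $\b m$ lies in the hyperplane $G\R^k$. Since $\b m$ is primitive, we
have $G\h=t\b m$ for an integer $t$ with $0<|t|\ll U/|\b m|$. Once $\b m$ and
$t$ are given, $\h$ lies on a line and takes $O(U)$ values. The total is
therefore
\[\ll U^2\sum_G\ \sum_{\substack{\b m\in G\R^k\cap\Z^k\\0<|\b m|\ll D^{1/2}}}
\frac1{|\b m|}\ll U^2D^{(k-2)/2}.\]
This proves Lemma \ref{count}.

\section{Application of the circle method}

Fix $\eta\in(0,1/10)$ and put $X=B^{1-\eta}$. We may assume that $B$ is
large. The major arcs $\Mf\subset\T^2$ will be the union of the discs
\[|\ual-\ua/q|\le\frac{X}{qB^2}\qquad(q\le X,\ \ (a_1,a_2,q)=1),\]
and the minor arcs will be $\mf=\T^2\setminus\Mf$. Distinct centres are at
least $1/(qq')$ apart and $2X^2<B^2$, so the discs are disjoint.

\begin{prop}\label{major}
If $|n_1|,|n_2|\le B^2$ and $F(\un^\perp)\ne0$, then
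\[\int_\Mf S(\ual)e(-\ual\cdot\un)\,d\ual=
\Jw(B^{-2}\un)\Sf(\un)B^{k-4}+O(B^{k-9/2+O(\eta)}).\]
\end{prop}

Let $\ual=\ua/q+\uth$ lie in one of the discs. By Poisson summation,
\[S(\ual)=\frac{B^k}{q^k}\sum_{\b l\in\Z^k}\sum_{\y\bmod q}
e_q(\ua\cdot\uQ(\y)+\b l\cdot\y)
\int_{\R^k}w(\x)e\Bigl(B^2\uth\cdot\uQ(\x)-\frac Bq\,\b l\cdot\x\Bigr)d\x.\]
The derivatives of order $j$ of $w(\x)e(B^2\uth\cdot\uQ(\x))$ are
$O_j((X/q)^j)$. For $\b l\ne\b0$ the integral is therefore
$O_j((B^\eta|\b l|)^{-j})$. Taking $j$ large, we get
\[S(\ual)=q^{-k}S_q(\ua)B^kI(B^2\uth)+O(1).\]
It follows that the integral over $\Mf$ is
\[B^{k-4}\sum_{q\le X}A(\un;q)\int_{|\uth|\le X/q}I(\uth)
e(-B^{-2}\uth\cdot\un)\,d\uth+O(1).\]
By Propositions \ref{SI} and \ref{SS}, completing first the integrals and
then the sum costs
\[\ll B^{k-4}\sum_{q\ge1}|A(\un;q)|\,(q/X)^{1/2-\eta}
\ll B^{k-9/2+O(\eta)},\]
as required.

\section{Proof of Theorem \ref{T1}}\label{main}

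\subsection{The mean square argument}

We have $R_B(\un)=\int_{\T^2}S(\ual)e(-\ual\cdot\un)\,d\ual$. Applying
Proposition \ref{major} on $\Mf$ and Parseval's identity on $\mf$, we see that
the sum in Theorem \ref{T1} is
\[\ll B^{2k-5+O(\eta)}+\int_\mf|S(\ual)|^2d\ual.\]
As $\eta$ is arbitrarily small, the theorem is a consequence of the following
estimate.

\begin{prop}\label{minorarcs}
We have $\int_\mf|S(\ual)|^2d\ual\ll B^{2k-9/2+O(\eta)}$.
\end{prop}

\subsection{Proof of Proposition \ref{minorarcs}}

For a suitable $H$ with $B\le H\ll B$, differencing gives
\[|S(\ual)|^2\le\sum_{|\h|\le H}\Bigl|\sum_{\x\in\Z^k}
w\Bigl(\frac{\x}{B}\Bigr)w\Bigl(\frac{\x+\h}{B}\Bigr)
e\bigl(2\x^T(\ual\cdot\uQ)\h\bigr)\Bigr|.\]
The inner sum is trivially $O(B^k)$. The functions $w(\y)w(\y+\h/B)$ have
uniformly bounded support and derivatives. So Poisson summation shows that the
inner sum is $O(B^{-k})$, unless $\ual$ belongs to
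\[E(\h)=\{\ual\in\T^2:\ \|2(\ual\cdot\uQ)\h\|<1/X\}.\]
Hence
\begin{equation}\label{start}
\int_\mf|S(\ual)|^2d\ual\ll1+B^k\sum_{|\h|\le H}\meas(E(\h)\cap\mf).
\end{equation}
We need two facts about $E(\h)$. To state them, put
\[r(\h;Y)=\#\{\b u\in\Lambda(\h):|\b u|\le Y\},\qquad D=B^{1+3\eta}.\]

\begin{lemma}\label{measure}
For every $\h\in\Z^k$ we have $\meas E(\h)\ll X^{-k}r(\h;X)$.
\end{lemma}

Consider $K(\ual)=\sum_{|\b u|\le X/8}e(2\b u^T(\ual\cdot\uQ)\h)$. On $E(\h)$
every term has real part at least $\cos(\pi/4)$, so that $|K(\ual)|\gg X^k$.
On the other hand, $\int_{\T^2}|K|^2$ counts the pairs $\b u,\b u'$ with
$\b u-\b u'\in\Lambda(\h)$, and is therefore $O(X^kr(\h;X))$. The lemma
follows.

\begin{lemma}\label{transfer}
Let $\h$ be non-degenerate, with $|\h|\le H$ and $d(\h)>D$. If $\Lambda(\h)$
contains $k-2$ linearly independent vectors of length at most $X$, then
$E(\h)\subseteq\Mf$.
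\end{lemma}

Let $\ual\in E(\h)$, and write $2(\ual\cdot\uQ)\h=\b m+\b z$ with
$\b m\in\Z^k$ and $|\b z|<1/X$. If $\b u$ is one of the given vectors, then
$\b u\cdot\b m=-\b u\cdot\b z$ is an integer of modulus less than 1, and so
vanishes. Thus $\b m\in\Gamma(\h)$, and $g(\h)\b m\in\Z Q_1\h+\Z Q_2\h$. We
may therefore write
\[\b m=2q^{-1}(\ua\cdot\uQ)\h,\qquad(a_1,a_2,q)=1,\qquad q\le2g(\h).\]
With $\uth=\ual-\ua/q$ we have $2(\uth\cdot\uQ)\h=\b z$. Taking exterior
products with $Q_1\h$ and with $Q_2\h$ gives
$|\uth|\,|Q_1\h\wedge Q_2\h|\ll B/X=B^\eta$. By (\ref{gd}) we conclude that
\[q\ll B^2/D=B^{-2\eta}X,\qquad q|\uth|\ll B^\eta/D=B^{-\eta}X/B^2.\]
Since $B$ is large, $\ual$ lies in $\Mf$. This proves the lemma.

Call a vector $\h$ with $|\h|\le H$ \emph{exceptional} if it does not satisfy
the hypotheses of Lemma \ref{transfer}. By (\ref{start}) and the two lemmas,
it is enough to prove that
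\begin{equation}\label{goal}
\sum_{\h\text{ exceptional}}r(\h;X)\ll B^{2k-9/2+O(\eta)}.
\end{equation}
There are three cases.

\medskip\noindent\emph{Case I: $\h$ is degenerate.}
The vector $\h=\b0$ contributes $O(X^k)$. There are $O(B)$ others, and for
each of them $\Lambda(\h)$ lies in a hyperplane. The total is $O(B^k)$, which
is acceptable for $k\ge5$.

\medskip\noindent\emph{Case II: $\h$ is non-degenerate and $d(\h)\le D$.}
Since $X\le D$, Proposition \ref{pairs} with $U=H$ gives a total of
$O(B^{3k/2-2+O(\eta)})$. This too is acceptable for $k\ge5$.

\medskip\noindent\emph{Case III: $\h$ is non-degenerate, and the vectors in
$\Lambda(\h)$ of length at most $X$ span a space of dimension at most $k-3$.}
Put $V=B^{1/2+\eta}$, so that $V\le X$. A basis (\ref{basis}) of $\Lambda(\h)$
must have $|\b e_{k-2}|>X$, whence
\[|\b e_1|^2\le|\b e_1|^{k-3}\ll d(\h)/X\ll B^{1+\eta}.\]
Thus $\Lambda(\h)$ contains a non-zero vector of length at most $V$.

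A ball of radius $X$ in a space of dimension at most $k-3$ can be covered by
$O((X/V)^{k-3})$ sets of diameter $V$. Taking differences, we see that each
such set contains at most $r(\h;V)$ points of $\Lambda(\h)$. Since
$r(\h;V)\ge2$, it follows that
\[r(\h;X)\ll B^{(k-3)/2}\,\#\{\b u\in\Lambda(\h):\ 0<|\b u|\le V\}.\]
We now sum over $\h$ and interchange the variables by (\ref{sym}). The
contribution of Case III is then
\begin{equation}\label{swap}
\ll B^{(k-3)/2}\sum_{0<|\b u|\le V}r(\b u;H).
\end{equation}
The degenerate $\b u$ contribute $O(VH^{k-1})=O(B^{k-1/2+\eta})$ to this sum.
For all other $\b u$ we have $d(\b u)\ll V^2$ by (\ref{gd}), and so
$d(\b u)\le D$. As $H\le D$, Proposition \ref{pairs} applies with $U=V$, and
shows that they contribute $O(B^{3k/2-3+O(\eta)})$. For $k\ge5$ we have
$k-1/2\le3k/2-3$. Hence (\ref{swap}) is $O(B^{2k-9/2+O(\eta)})$.

\medskip
This establishes (\ref{goal}), and with it Proposition \ref{minorarcs} and
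Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2}}

The upper bounds are contained in Propositions \ref{SI} and \ref{SS}. For the
lower bounds we treat all places at once. Let $K$ be $\R$ or $\Q_p$, and in
the latter case let $|\cdot|$ denote the $p$-adic maximum norm.

\begin{lemma}\label{local}
Let $\x\in K^k$ with $|\x|\le C_0$, and put $\u\nu=\uQ(\x)$. For $0<\rho\le1$
we have
\[\meas\{\y\in K^k:\ |\y|\le1,\ |\uQ(\x+\y)-\u\nu|\le\rho\}
\gg_{K,C_0}\rho^2|F(\u\nu^\perp)|^{k-2}.\]
\end{lemma}

We may assume that $F(\u\nu^\perp)\ne0$, so that $\x\ne\b0$. Put
$\delta=\max|\Delta_{ij}(\x)|$. Then (\ref{minor}) gives
$|F(\u\nu^\perp)|\ll\delta\ll1$. After permuting coordinates we have
$\delta=|\Delta_{12}(\x)|$. Split $\y=(\u y',\y'')\in K^2\times K^{k-2}$, and
split the Jacobian matrix of $\uQ$ at $\x$ correspondingly as $(J_0\mid J_1)$.
The entries of $J_0^{-1}$ are $O(1/\delta)$, and by Cramer's rule those of
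$J_0^{-1}J_1$ have absolute value at most 1. In the coordinates $\y''$ and
$\u t=\u y'+J_0^{-1}J_1\y''$, which preserve measure, we have
\[\uQ(\x+\y)-\u\nu=J_0\u t+\uQ(\y).\]
Let $c$ be a small positive constant, and fix $|\y''|\le c\delta$. On the ball
$|\u t|\le c\delta$, the map $\u t\mapsto-J_0^{-1}\uQ(\y)$ has size
$O(c^2\delta)$ and Lipschitz constant $O(c)$. It is thus a contraction of the
ball, and its fixed point solves $\uQ(\x+\y)=\u\nu$. Every $\u t$ within
$c\rho$ of the fixed point yields a point of our set. The measure is therefore
$\gg\rho^2\delta^{k-2}$, and the lemma follows.

We have $\Sf(\un)=\prod_p\sigma_p$, where $\sigma_p=\sum_{j\ge0}A(\un;p^j)$ is
the limit of (\ref{dens}). By Lemma \ref{pp} there is a $p_0$ such that every
$p>p_0$ is good and has $\sigma_p\ge1/2$, for all $\un$. If also
$p\nmid F(\un^\perp)$, then $\sigma_p=1+O(p^{-3/2})$. The divisor bound now
gives $\prod_{p>p_0}\sigma_p\gg|\un|^{-\ep}$. For $p\le p_0$ and
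$\un\in\uQ(\Z_p^k)$, Lemma \ref{local} with $\rho=p^{-j}$ gives
$\sigma_p\gg|F(\un^\perp)|_p^{k-2}$. This proves the lower bound for
$\Sf(\un)$.

The function $I$ is the Fourier transform of the image under $\uQ$ of the
measure $w(\x)d\x$. As $I$ is integrable, this image has the continuous
density $\Jw$, and so
\[\Jw(\umu)=\lim_{\rho\to0}\frac1{\pi\rho^2}
\int_{|\uQ(\x)-\umu|\le\rho}w(\x)\,d\x.\]
We claim that there is a $C_0$ such that each $\umu\in\uQ(\R^k)$ with
$|\umu|\le2$ is attained at some $|\x|\le C_0$. If $\uQ$ has no non-trivial
real zero, this holds because $|\uQ(\x)|\gg|\x|^2$. Otherwise $\uQ$ is a
submersion at such a zero, by Condition \ref{cond}. The image of some ball
then contains a neighbourhood of $\u0$, and the claim follows on rescaling.
Taking $C=C_0+1$, we have $w\gg1$ on $|\x|\le C$, and Lemma \ref{local}
completes the proof.

\section{Proof of Theorems \ref{T3} and \ref{T4}}

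For Theorem \ref{T3}, take $B=N^{1/2}$, choose $w$ positive on $|\x|\le C$,
and put $Y=N^{1/(16(k-1))}$. We discard two sets of $\un$.

The first consists of those with $|F(\un^\perp)|\le N^k/Y$. One of the complex
linear factors of $F(\un^\perp)$ is then $O(NY^{-1/k})$, so there are
$O(N^2Y^{-1/k})$ such pairs.

The second consists of those with $\prod_{p\le p_0}|F(\un^\perp)|_p<1/Y$. Then
$F(\un^\perp)$ is divisible by some $s\in(Y,p_0Y]$ composed of primes
$p\le p_0$, and there are $O(N^\ep)$ possible values of $s$. By homogeneity
and Lemma \ref{integ},
\[\int_{\Z_p^2}|F|_p^{-1/k}=\sum_{j\ge0}p^{-j}
\int_{\Z_p^2\setminus p\Z_p^2}|F|_p^{-1/k}\ll1.\]
Hence $p^j\mid F(\un^\perp)$ for a proportion $O(p^{-j/k})$ of the residues
$\un$, and $s\mid F(\un^\perp)$ for a proportion $O(s^{-1/k})$. As $s\ll N$,
the second set has $O(N^{2+\ep}Y^{-1/k})$ elements.

For the remaining admissible $\un$, Theorem \ref{T2} gives
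\[\Jw(B^{-2}\un)\Sf(\un)\gg N^{-\ep}Y^{-2(k-2)}.\]
By Theorem \ref{T1}, the number of these with $R_B(\un)=0$ is
\[\ll N^{2-1/4+3\ep}Y^{4(k-2)}=N^{2-1/(4(k-1))+3\ep}.\]
Since $Y^{1/k}=N^{1/(16k(k-1))}$, all three counts are $O(N^{2-1/(16k^2)})$
for small $\ep$. This proves Theorem \ref{T3}.

We turn to Theorem \ref{T4}. The degenerate vectors lie on finitely many
lines. We may therefore move $\x_0$ slightly, and move $\x_p$ within its class
modulo $p$ for each $p\le p_0$, so that these vectors become non-degenerate.
By the inverse function theorem, $\uQ(\R^k)$ then contains a non-empty open
cone in the positive quadrant. Likewise, for $p\le p_0$ the set $\uQ(\Z_p^k)$
contains a residue class of pairs of units modulo some power of $p$. For
$p>p_0$ we have $\sigma_p>0$ for every $\un$, so that $\un\in\uQ(\Z_p^k)$ by
(\ref{dens}) and compactness.

Thus every $\un$ in a fixed cone and a fixed reduced residue class is
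admissible. By the prime number theorem for arithmetic progressions, there are
$\gg N^2(\log N)^{-2}$ admissible pairs of primes up to $N$, for large $N$. By
Theorem \ref{T3}, all but $O(N^{2-\varpi})$ of them lie in $\uQ(\Z^k)$, and
Theorem \ref{T4} follows.

\end{document}
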